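\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\bf A short proof of the existence of $C^\alpha$ solutions to integro-PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Mou's theorems on H\"older regularity and existence of viscosity solutions for uniformly elliptic second order integro-PDEs. One application of the area formula in $\R^{d+1}$ gives a logarithmic weak Harnack inequality, with no ABP maximum principle, barrier, covering argument or iteration. Both theorems follow from this inequality. The Krylov--Safonov theorem is not used, and its elliptic H\"older estimate is recovered as a special case.
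\end{abstract}

\section{Introduction}

The subject of this paper is the Hamilton--Jacobi--Bellman--Isaacs integro-PDE
\begin{equation}\label{eq:main}
\I u(x):=\sup_{a\in\mathcal A}\inf_{b\in\mathcal B}\big\{-\tr a_{ab}(x)D^2u(x)-I_{ab}[x,u]+b_{ab}(x)\cdot Du(x)+c_{ab}(x)u(x)+f_{ab}(x)\big\}=0
\end{equation}
in a bounded domain $\Omega\subset\R^d$. The index sets $\mathcal A,\mathcal B$ are arbitrary, and
\[
I_{ab}[x,u]:=\int_{\R^d}Ju(x,z)N_{ab}(x,z)\,dz,\qquad Ju(x,z):=u(x+z)-u(x)-\mathbf 1_{B_1}(z)Du(x)\cdot z,
\]
with measurable kernels $N_{ab}$. We put $\bar c:=\sup_{a,b}|c_{ab}|$ and $\bar f:=\sup_{a,b}|f_{ab}|$, and make the following assumptions throughout.
\begin{itemize}
\item[(A1)] In $\Omega$ we have $\lambda I\le a_{ab}\le\Lambda I$, $|b_{ab}|\le C_0$ and $0\le N_{ab}(\cdot,z)\le K(z)$, where $0<\lambda\le\Lambda$ and $\kappa:=\int_{\R^d}\min\{|z|^2,1\}K(z)\,dz<\infty$.
\item[(A2)] The functions $a_{ab}$, $N_{ab}(\cdot,z)$, $b_{ab}$, $c_{ab}$, $f_{ab}$ are uniformly continuous in $\Omega$, uniformly in $a,b,z$.
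\end{itemize}

When $K=0$, the H\"older estimate for \eqref{eq:main} goes back to Krylov and Safonov \cite{KS}; see \cite{CC} for viscosity solutions. Caffarelli and Silvestre \cite{CS} treated equations whose ellipticity comes from the nonlocal term, and Barles, Chasseigne and Imbert \cite{BCI} obtained estimates that use the continuity of the coefficients. Under (A1) and (A2), H\"older regularity and existence were proved by Mou \cite{Mou}, and higher regularity by Mou and Zhang \cite{MZ}. For linear operators there is also a probabilistic approach, through a support theorem and hitting estimates; see Foondun \cite{Fo} and Chen and Meng \cite{CM}.

The proof in \cite{Mou} extends the ABP maximum principle of \cite{MS} to viscosity solutions, constructs a special subsolution for a family of rescaled operators, and iterates a Calder\'on--Zygmund decomposition. The resulting weak Harnack inequality is then combined with estimates of the nonlocal tails at each scale. For local equations, Cabr\'e \cite{Ca} and Savin \cite{Sa} replaced the ABP principle by sliding paraboloids. Mooney \cite{Mo} then removed the covering argument, and Sen \cite{Sen} did so for parabolic equations. Their proofs of the weak Harnack inequality still use a barrier and an induction on the opening of the paraboloids.

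In Section 3 we replace the ABP principle, the barrier and the iteration by one integration. To see the idea, let $u>0$ be smooth with $\tr(A(x)D^2u)\le0$, and put $w=\log u$. If a concave paraboloid with Hessian $-I/t$ touches $w$ from below at $x$, then
\[
S:=I+tD^2w(x)\ge0,\qquad \tr S+t|Dw(x)|^2\le d\Lambda/\lambda .
\]
We let $t$ vary along with $x$, and send $(x,t)$ to the vertex of the paraboloid in $\R^{d+1}$. This map has Jacobian $\frac12|Dw(x)|^2\det S\le C|Dw(x)|^2$, while $t$ is confined to an interval of length $C|Dw(x)|^{-2}$. The gradient cancels, so the vertices fill a bounded volume. But they fill the region under the graph of $w$ above a fixed height, and hence $w$ can be large only on a small set. The nonlocal term costs almost nothing here, because the corresponding test functions for $u$ are Gaussians, to which the inequality $e^s\ge1+s$ applies.

Taking the logarithm of a supersolution is Moser's idea \cite{Moser}. The measure of a set of vertices is estimated as in \cite{Ca,Sa,Mo}. The Jacobian in $d+1$ variables resembles those in the parabolic arguments of \cite{Tso,Wa} and in the Heintze--Karcher inequality \cite{HK}. Nascimento and Teixeira \cite{NT} also carry the opening through the area formula, to study Hessian integrability. We have not found the cancellation above in the literature. It gives logarithmic decay of the distribution function. This is weaker than the power decay in the weak Harnack inequality of \cite{Mou}, which we do not need.

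In Section 4 we deduce the H\"older estimate by decay of oscillation, as in \cite{CS,Mou}. A fixed smooth function is built into the induction hypothesis, so that no tail integrals appear. On the unit ball the result reads as follows.

\begin{theorem}
If $\bar c,\bar f\in L^d(B_1)$ and $u$ is a bounded viscosity solution of \eqref{eq:main} in $B_1$, then
\[
\|u\|_{C^\alpha(\bar B_{1/2})}\le C\big(\|u\|_{L^\infty(\R^d)}+\|\bar f\|_{L^d(B_1)}\big),
\]
where $\alpha\in(0,1)$ and $C$ depend only on $d,\lambda,\Lambda,C_0,\kappa$ and $\|\bar c\|_{L^d(B_1)}$.
\end{theorem}

In Section 5 we solve the Dirichlet problem by Perron's method \cite{Is}. We borrow from Koike \cite{Ko} and Mou \cite{Mou17,Mou} the idea of using the H\"older estimate in place of a comparison principle. The nonsmooth, kernel-dependent boundary barriers of \cite{Mou} are replaced by finite sums of Hopf's Gaussian barriers.

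\begin{theorem}
If $c_{ab}\ge0$, $\bar c$ and $\bar f$ are bounded in $B_1$, and $g$ is bounded and continuous in $\R^d$, then \eqref{eq:main} has a viscosity solution $u\in C^\alpha(B_1)\cap C(\R^d)$ in $B_1$ with $u=g$ in $B_1^c$.
\end{theorem}

The statements for general domains are Theorems \ref{thm:holder} and \ref{thm:exist}, which contain Theorems 4.2 and 5.7 of \cite{Mou}. The only results we quote are Alexandrov's theorem and the area formula. They are recalled, together with the notation, in Section 2.

\section{Notation and definitions}

Balls are open, $B_r=B_r(0)$, and $\Omega_\delta=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>\delta\}$. The space $C^\alpha(\Omega)$ consists of the locally $\alpha$-H\"older functions, and $C_b^2(\R^d)$ of the bounded $C^2$ functions. We abbreviate $\|\cdot\|_{L^\infty(\R^d)}$ to $\|\cdot\|_\infty$. A constant is \emph{universal} if it depends only on $d,\lambda,\Lambda,C_0,\kappa$. Unless stated otherwise, $C,C_1,C_2,\dots$ are universal.

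Consider all the operators
\[
L\varphi(x)=\tr AD^2\varphi(x)-\xi\cdot D\varphi(x)+\int_{\R^d}J\varphi(x,z)N(z)\,dz
\]
with $\lambda I\le A\le\Lambda I$, $|\xi|\le C_0$, $N\ge0$ and $\int\min\{|z|^2,1\}N(z)\,dz\le\kappa$. Set $\M^-\varphi:=\inf_LL\varphi$ and $\M^+\varphi:=\sup_LL\varphi=-\M^-(-\varphi)$. These operators are translation invariant, positively homogeneous and unaffected by adding constants to $\varphi$. By (A1),
\begin{equation}\label{eq:extremal}
-\M^+\varphi+\inf_{a,b}(c_{ab}\varphi+f_{ab})\le\I\varphi\le-\M^-\varphi+\sup_{a,b}(c_{ab}\varphi+f_{ab})\quad\text{in }\Omega .
\end{equation}

A \emph{test function} is an element $\varphi$ of $C_b^2(\R^d)$. It \emph{touches $u$ from above} (\emph{below}) at $x$ if $\varphi(x)=u(x)$ and $\varphi\ge u$ ($\varphi\le u$) in all of $\R^d$.

\begin{definition}
A bounded upper semicontinuous function $u$ on $\R^d$ is a viscosity subsolution of \eqref{eq:main} if $\I\varphi(x)\le0$ whenever a test function $\varphi$ touches $u$ from above at $x\in\Omega$. A bounded lower semicontinuous $u$ is a viscosity supersolution if $\I\varphi(x)\ge0$ whenever $\varphi$ touches $u$ from below at $x\in\Omega$. A viscosity solution is a function with both properties.
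\end{definition}

In the same way, ``$\M^-u\le f$ in $O$'' means that $u$ is bounded and lower semicontinuous in $\R^d$, and that $\M^-\varphi(x)\le f(x)$ whenever $\varphi$ touches $u$ from below at $x\in O$. By ``$\M^+u\ge-f$'' we mean $\M^-(-u)\le f$. If a test function $\varphi$ touches another one $\psi$ from above at $x$, then $\I\varphi(x)\le\I\psi(x)$. In particular, classical subsolutions are viscosity subsolutions.

We fix the function $q(x):=2|x|^2/(1+|x|^2)$. It is bounded together with its first two derivatives, and
\begin{equation}\label{eq:q}
\min\{|x|^2,1\}\le q(x)\le2|x|^2,\qquad |Lq|\le C\ \text{ in $\R^d$ for every $L$}.
\end{equation}
Hence $\M^-u\le f$ implies $\M^-(u+\mu q)\le f+C\mu$ for every constant $\mu\ge0$.

We use two facts from real analysis.

\emph{Alexandrov's theorem} \cite[Theorem 14.25]{Vi}. If $w-M|x|^2$ is concave in $\R^d$ for some $M$, then at almost every $x$ there is a symmetric matrix $D^2w(x)$ such that, as $z\to0$,
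\begin{gather*}
w(x+z)=w(x)+Dw(x)\cdot z+\tfrac12D^2w(x)z\cdot z+o(|z|^2),\\
Dw(x+z)=Dw(x)+D^2w(x)z+o(|z|).
\end{gather*}
In the second line, $x+z$ runs through the points where $w$ is differentiable.

\emph{The area formula} \cite[Chapter 3]{EG}. If $\Gamma\subset\R^n$ is compact and $\Phi:\Gamma\to\R^n$ is Lipschitz, then $|\Phi(\Gamma)|\le\int_\Gamma|\det D\Phi|$. Here $D\Phi$ is the derivative relative to $\Gamma$, which exists and is unique at almost every point of $\Gamma$.

\section{A logarithmic weak Harnack inequality}

We start by evaluating $\M^-$ on a function that is touched from below by a Gaussian.

\begin{lemma}\label{lem:gauss}
Let $0<t\le1$ and $x,p\in\R^d$. Suppose that $\phi\in C^2(\R^d)$ is bounded above and
\[
\phi(x+z)\ge\phi(x)+p\cdot z-|z|^2/t\quad\text{for all }z\in\R^d .
\]
Then $S:=tD^2\phi(x)+2I\ge0$ and
\[
t\,\M^-(e^\phi)(x)\ge e^{\phi(x)}\Big(\frac\lambda2\big(t|p|^2+\tr S\big)-C_1\Big).
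\]
\end{lemma}

\begin{proof}
The hypothesis gives $D\phi(x)=p$ and $S\ge0$. We may assume $\phi(x)=0$, so that $D^2e^\phi(x)=p\otimes p+(S-2I)/t$. Using $e^s\ge1+s$ for $|z|<1$ and $e^s>0$ for $|z|\ge1$, we get $Je^\phi(x,z)\ge-\min\{|z|^2,1\}/t$. Therefore, for every $L$,
\[
t\,Le^\phi(x)\ge\lambda\big(t|p|^2+\tr S\big)-2d\Lambda-C_0t|p|-\kappa .
\]
Since $C_0t|p|\le\frac\lambda2t|p|^2+\frac{C_0^2}{2\lambda}$, we can take $C_1=2d\Lambda+\kappa+\frac{C_0^2}{2\lambda}$.
\end{proof}

\begin{theorem}\label{thm:wh}
Let $0<r\le1$ and let $f\ge0$ be continuous in $B_{6r}$. Suppose that $u\ge0$ in $\R^d$ and $\M^-u\le f$ in $B_{6r}$. If $m>\inf_{B_r}u+r\|f\|_{L^d(B_{6r})}$, then
\[
\big|\{u\ge e^{3\ell}m\}\cap B_r\big|\le\frac{Cr^d}{\ell}\quad\text{for every }\ell\ge2 .
\]
\end{theorem}

\begin{proof}
Dividing $u$ and $f$ by $m$, we assume $m=1$. Put $v:=\log(1+u)\ge0$ and fix $x_0\in B_r$ with $v(x_0)<1$.

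\emph{Step 1: regularization.} For $\eta>0$ let
\[
w(x):=\min_{y\in\R^d}\Big\{v(y)+\frac{|x-y|^2}{2\eta}\Big\}.
\]
Then $0\le w\le v$, $w$ is Lipschitz, and $w-|x|^2/2\eta$ is concave. A minimizer $\bar x$ satisfies $|\bar x-x|\le\rho:=(2\eta\|v\|_\infty)^{1/2}$. Taking $y=\bar x+z$ in the definition of $w(x+z)$ gives
\begin{equation}\label{eq:shift}
w(x+z)-w(x)\le v(\bar x+z)-v(\bar x)\quad\text{for all }z .
\end{equation}
Let $h(x):=\max_{\bar B_\rho(x)}f$ for $x\in\bar B_{5r}$. For all small $\eta$ we have $\rho<r$ and $r\|h\|_{L^d(B_{5r})}\le1$, because $h\to f$ uniformly on $\bar B_{5r}$. Moreover $w$ increases to $v$ as $\eta\downarrow0$. So it suffices to prove, for these $\eta$, that
\[
\ell\,|E|\le Cr^d,\qquad\text{where }E:=\{w>3\ell\}\cap B_r .
\]

\emph{Step 2: the vertices cover $E\times(2\ell,3\ell)$.} Let $T:=2r^2/\ell\le1$. Let $\Gamma$ be the set of $(x,t)\in\bar B_{5r}\times(0,T]$ for which some $p\in\R^d$ satisfies
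\begin{equation}\label{eq:contact}
t|p|^2\le6\ell,\qquad w(x+z)\ge w(x)+p\cdot z-\frac{|z|^2}{2t}\quad\text{for all }z .
\end{equation}
By semiconcavity, $w$ is then differentiable at $x$ and $p=Dw(x)$. In particular, $p$ does not depend on $t$. The vertex of the paraboloid in \eqref{eq:contact} is
\[
\Phi(x,t):=\Big(x+tDw(x),\ w(x)+\frac t2|Dw(x)|^2\Big)\in\R^{d+1}.
\]

Let $y\in E$ and $2\ell<s<3\ell$. The function $(s-w(\cdot))/|\cdot-y|^2$ is negative near $y$, tends to $0$ at infinity, and is at least $\ell/4r^2$ at $x_0$. So it attains its maximum at some point $x$, and this maximum equals $1/2t$ with $0<t\le T$. In other words, $s-|\cdot-y|^2/2t\le w$, with equality at $x$. With $p=(y-x)/t$ we have
\[
t|p|^2=2(s-w(x))\le6\ell,\qquad |x-y|^2=t^2|p|^2\le6\ell T=12r^2 .
\]
Thus $(x,t)\in\Gamma$ and $\Phi(x,t)=(y,s)$. This proves that $\ell|E|\le|\Phi(\Gamma)|$.

\emph{Step 3: the area formula.} For $\tau>0$, the set $\Gamma\cap\{t\ge\tau\}$ is compact and $\Phi$ is Lipschitz on it. Indeed, let $(x_1,t_1)$ and $(x_2,t_2)$ belong to it, and let $\pi_i$ be the affine function tangent to $w$ at $x_i$. By \eqref{eq:contact} and semiconcavity, $|w-\pi_i|\le M|\cdot-x_i|^2$ with $M=\max\{1/\tau,1/\eta\}$. Hence $|\pi_1-\pi_2|\le5M|x_1-x_2|^2$ on $B_{|x_1-x_2|}(x_1)$, and so $|Dw(x_1)-Dw(x_2)|\le5M|x_1-x_2|$.

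For almost every $(x,t)\in\Gamma$, the expansions in Alexandrov's theorem hold at $x$. At such a point $S:=I+tD^2w(x)\ge0$ by \eqref{eq:contact}, and
\[
\det D\Phi=\det\begin{pmatrix}S&p\\ p^{\top}S&\frac12|p|^2\end{pmatrix}=\det\begin{pmatrix}S&p\\ 0&-\frac12|p|^2\end{pmatrix}=-\frac12|p|^2\det S .
\]
Applying the area formula and letting $\tau\to0$, we obtain
\begin{equation}\label{eq:area}
\ell\,|E|\le\frac12\int_\Gamma|p|^2\det S\,dx\,dt .
\end{equation}

\emph{Step 4: the equation.} Fix a point $(x,t)$ as in the last paragraph. Let $0\le\chi\le1$ be a smooth cutoff equal to $1$ near $0$, and put
\[
\phi(z):=p\cdot z-\frac{|z|^2}{t}+\chi(z)\frac{Sz\cdot z}{2t}.
\]
We have $\phi(z)\le p\cdot z+\frac12D^2w(x)z\cdot z-|z|^2/2t$. So if the support of $\chi$ is small enough, then $\phi(z)\le w(x+z)-w(x)$ on that support. Off the support the same inequality follows from \eqref{eq:contact}. By \eqref{eq:shift}, the test function $(1+u(\bar x))e^{\phi(\cdot-\bar x)}-1$ therefore touches $u$ from below at $\bar x\in B_{6r}$. It follows that $\M^-(e^\phi)(0)\le f(\bar x)/(1+u(\bar x))\le h(x)$. Since $tD^2\phi(0)+2I=S$, Lemma \ref{lem:gauss} gives
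\begin{equation}\label{eq:key}
t|p|^2+\tr S\le C_2\big(1+t\,h(x)\big).
\end{equation}

\emph{Step 5: integration in $t$.} If $th(x)\le1$, then \eqref{eq:key} gives $\det S\le C$ and $t|p|^2\le2C_2$. If $th(x)>1$, it gives $\det S\le C(th(x))^d$, and we use $|p|^2\le6\ell/t$. Thus, almost everywhere in $\Gamma$,
\[
|p|^2\det S\le C|p|^2\,\mathbf 1_{\{t|p|^2\le2C_2\}}+C\ell\,t^{d-1}h(x)^d .
\]
As $p$ depends only on $x$, the integral of the right side over $0<t\le T$ is at most $C+C\ell T^dh(x)^d$. Since $\ell T^d\le2^dr^{2d}$, we conclude from \eqref{eq:area} that
\[
\ell\,|E|\le Cr^d+Cr^{2d}\|h\|_{L^d(B_{5r})}^d\le Cr^d .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:growth}
There is a universal $\epsilon_0>0$ with the following property. If $u,f,r$ are as in Theorem \ref{thm:wh} and $u\ge\sigma>0$ on at least half of $B_r$ in measure, then
\[
\inf_{B_r}u+r\|f\|_{L^d(B_{6r})}\ge\epsilon_0\sigma .
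\]
\end{corollary}

\begin{proof}
Choose $\ell\ge2$ with $C/\ell<|B_1|/2$ and put $\epsilon_0=e^{-3\ell}$. If the conclusion failed, Theorem \ref{thm:wh} with $m=\epsilon_0\sigma$ would contradict the hypothesis.
\end{proof}

\section{H\"older estimates}

The next theorem is stated for a supremum of subsolutions, so that it applies both to solutions and to the function produced by Perron's method.

\begin{theorem}\label{thm:osc}
There is a universal $\alpha\in(0,1)$ such that the following holds. Let $0<R\le1$ and let $0\le f\in L^d(B_{6R})$ be continuous. Suppose that $\M^-u\le f$ in $B_{6R}$, and that $u=\sup_{v\in\F}v$ in $\R^d$, where each $v\in\F$ satisfies $\M^+v\ge-f$ in $B_{6R}$. Then
\[
|u(x)-u(0)|\le C\big(\|u\|_\infty+R\|f\|_{L^d(B_{6R})}\big)\big(|x|/R\big)^\alpha\quad\text{for all }x\in\R^d .
\]
\end{theorem}

\begin{proof}
We may assume $u\not\equiv0$. For a universal $\theta\in(0,\frac14]$ chosen below, set
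\[
r_k:=2^{-k}R,\qquad\sigma_k:=(1-\theta)^k\big(\|u\|_\infty+\theta^{-1}R\|f\|_{L^d(B_{6R})}\big),\qquad\mu_k:=\theta\sigma_k/r_k^2 .
\]
Note that $\mu_{k+1}=4(1-\theta)\mu_k\ge3\mu_k$. We construct numbers $m_k$ such that
\begin{equation}\label{eq:ind}
|u-m_k|\le\sigma_k+\mu_kq\quad\text{in }\R^d .
\end{equation}
Take $m_0=0$, and suppose that \eqref{eq:ind} holds for some $k$.

Case 1: $u\ge m_k$ on at least half of $B_{r_k}$. The function $U:=\sigma_k+\mu_kq+u-m_k$ is nonnegative in $\R^d$, satisfies $\M^-U\le f+C\mu_k$ in $B_{6r_k}$, and is at least $\sigma_k$ on half of $B_{r_k}$. Moreover
\[
r_k\|f+C\mu_k\|_{L^d(B_{6r_k})}\le2^{-k}\theta\sigma_0+C\mu_kr_k^2\le C_3\theta\sigma_k ,
\]
with $C_3$ independent of $\theta$. Fix $\theta:=\min\{\frac14,\frac{\epsilon_0}{C_3+2}\}$. Corollary \ref{cor:growth} gives $U\ge2\theta\sigma_k$ in $B_{r_k}$. Outside this ball we have $U\ge0$ and, by \eqref{eq:q}, $\mu_kq\ge\theta\sigma_k$. Hence
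\begin{equation}\label{eq:gain}
U\ge2\theta\sigma_k-2\mu_kq\quad\text{in }\R^d .
\end{equation}
That is, $u-m_k\ge-(1-2\theta)\sigma_k-3\mu_kq$. Together with $u-m_k\le\sigma_k+\mu_kq$, this gives \eqref{eq:ind} for $k+1$ with $m_{k+1}:=m_k+\theta\sigma_k$.

Case 2: $u\le m_k$ on at least half of $B_{r_k}$. For each $v\in\F$, the function $U:=\sigma_k+\mu_kq+m_k-v$ has the three properties listed in Case 1, because $v\le u$. So it satisfies \eqref{eq:gain}. Taking the supremum over $v$ gives $u-m_k\le(1-2\theta)\sigma_k+3\mu_kq$, and \eqref{eq:ind} holds for $k+1$ with $m_{k+1}:=m_k-\theta\sigma_k$.

By \eqref{eq:ind} and \eqref{eq:q}, the oscillation of $u$ in $B_{r_k}$ is at most $2(1+2\theta)\sigma_k\le3(1-\theta)^k\sigma_0$. This proves the estimate for $|x|<R$, with $2^{-\alpha}=1-\theta$. For $|x|\ge R$ it is trivial.
\end{proof}

\begin{theorem}\label{thm:holder}
Assume {\rm(A1)}, {\rm(A2)} and $\bar c,\bar f\in L^d(\Omega)$. Every bounded viscosity solution $u$ of \eqref{eq:main} belongs to $C^\alpha(\Omega)$, and for each $\delta>0$
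\[
\|u\|_{C^\alpha(\bar\Omega_\delta)}\le C\big(\|u\|_{L^\infty(\R^d)}+\|\bar f\|_{L^d(\Omega)}\big).
\]
The exponent $\alpha$ is universal, and $C$ depends only on $d,\lambda,\Lambda,C_0,\kappa$, $\delta$ and $\|\bar c\|_{L^d(\Omega)}$.
\end{theorem}

\begin{proof}
The functions $\bar c$ and $\bar f$ are finite almost everywhere, so by (A2) they are finite and continuous in $\Omega$. Put $f:=\|u\|_\infty\bar c+\bar f$. By \eqref{eq:extremal}, $\M^-u\le f$ and $\M^+u\ge-f$ in $\Omega$. Apply Theorem \ref{thm:osc} around each point of $\bar\Omega_\delta$, with $\F=\{u\}$ and $R=\min\{1,\delta/6\}$.
\end{proof}

\begin{remark}
The majorant $K$ has not been used so far. Theorem \ref{thm:holder} remains true if the kernels are only assumed to be nonnegative with $\int\min\{|z|^2,1\}N_{ab}(x,z)\,dz\le\kappa$ for all $a,b,x$.
\end{remark}

\section{Existence of a solution}

In this section $\bar c$ and $\bar f$ are bounded, $c_{ab}\ge0$, and $g$ is bounded and continuous in $\R^d$. We first construct smooth barriers at the boundary.

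\begin{lemma}\label{lem:barrier}
Let $x_0\in\partial\Omega$ lie on the boundary of a ball contained in $\Omega^c$. For all constants $F\ge0$ and $\epsilon>0$ there is a test function $\psi$ such that
\[
\psi\ge|g-g(x_0)|\ \text{ in }\R^d,\qquad\psi(x_0)=\epsilon,\qquad\M^+\psi<-F\ \text{ in }\Omega .
\]
\end{lemma}

\begin{proof}
We may assume that $x_0=0$ and that the ball is $B_{|y|}(y)$ with $0<|y|\le1$. Fix $\beta\ge1$ with $2\lambda\beta|y|^2\ge C_1+1$, and let
\[
\psi_j(x):=1-\exp\big(\beta|y|^2-\beta|2^jx-y|^2\big),\qquad j=0,1,2,\dots
\]
Write $\psi_j=1-e^\phi$ and $t=4^{-j}/\beta$, so that $D^2\phi=-2I/t$. If $x\in\Omega$, then $2^jx\notin B_{|y|}(y)$, because this ball is convex and has $0$ on its boundary. Hence $t|D\phi(x)|^2=4\beta|2^jx-y|^2\ge4\beta|y|^2$, and Lemma \ref{lem:gauss} gives
\[
\M^+\psi_j=-\M^-(e^\phi)\le-e^\phi/t<0\quad\text{in }\Omega .
\]
Since $\Omega$ is bounded, there is $M>0$ with $\M^+(M\psi_0)<-F$ in $\Omega$.

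The function $\psi_0$ is Lipschitz, vanishes at $0$, and is nonnegative outside $B_2$. As $\psi_j(x)=\psi_0(2^jx)$, for all $n$ and $x$ we have
\[
\Psi_n(x):=\sum_{j=1}^n\psi_j(x)\ge-\operatorname{Lip}(\psi_0)\sum_{j\ge1:\ 2^j|x|<2}2^j|x|\ge-4\operatorname{Lip}(\psi_0)=:-H .
\]
Outside any neighborhood of $0$ we have $\psi_j\to1$ uniformly, and so $\Psi_n\to\infty$ uniformly. Put $\gamma:=\epsilon/(1+H)$ and
\[
\psi:=M\psi_0+\gamma(1+H+\Psi_n).
\]
Then $\psi(0)=\epsilon$, and $\M^+\psi<-F$ in $\Omega$ because $\M^+$ is subadditive. The function $|g-g(0)|-M\psi_0$ is bounded, and is less than $\gamma$ near $0$. Hence $\psi\ge|g-g(0)|$ in $\R^d$ once $n$ is large.
\end{proof}

\begin{lemma}\label{lem:cont}
For every test function $\varphi$ and every $x_0\in\R^d$, the map
\[
(x,s,\sigma)\mapsto\I\big(\varphi+s+\sigma q(\cdot-x_0)\big)(x)
\]
is continuous in $\Omega\times\R^2$.
\end{lemma}

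\begin{proof}
By \eqref{eq:q} and the boundedness of $\bar c$, the map is Lipschitz in $(s,\sigma)$, uniformly in $x$. So it suffices to show that $\I\varphi$ is continuous. By (A2), the local terms in \eqref{eq:main} are continuous in $x$, uniformly in $a,b$. If $\omega$ is the common modulus of continuity of the functions $N_{ab}(\cdot,z)$, then $|I_{ab}[x',\varphi]-I_{ab}[x,\varphi]|$ is at most
\[
\int|J\varphi(x',z)-J\varphi(x,z)|K(z)\,dz+\int|J\varphi(x,z)|\min\{K(z),\omega(|x'-x|)\}\,dz .
\]
This bound does not depend on $a,b$. It tends to $0$ as $x'\to x$ by dominated convergence, since $|J\varphi(\cdot,z)|\le C_\varphi\min\{|z|^2,1\}$ in $\Omega$.
\end{proof}

\begin{theorem}\label{thm:exist}
Let $\Omega$ be a bounded domain with an exterior ball at each boundary point. Assume {\rm(A1)}, {\rm(A2)}, that $c_{ab}\ge0$, and that $\bar c$ and $\bar f$ are bounded. For every bounded $g\in C(\R^d)$, equation \eqref{eq:main} has a bounded viscosity solution $u\in C^\alpha(\Omega)\cap C(\R^d)$ with $u=g$ in $\Omega^c$.
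\end{theorem}

\begin{proof}
Let $\F$ be the set of bounded continuous viscosity subsolutions $v$ of \eqref{eq:main} with $v\le g$ in $\Omega^c$. It is closed under finite maxima. Define $u:=\sup_{v\in\F}v$.

\emph{Step 1: boundary values.} Let $x_0\in\partial\Omega$ and $\epsilon>0$. Take $\psi$ from Lemma \ref{lem:barrier} with $F=\sup_\Omega(\|g\|_\infty\bar c+\bar f)$. Since $\psi\ge0$ and $c_{ab}\ge0$, \eqref{eq:extremal} gives
\[
\I\big(g(x_0)-\psi\big)<0<\I\big(g(x_0)+\psi+s\big)\quad\text{in $\Omega$, for every }s\ge0 .
\]
The first inequality shows that $g(x_0)-\psi\in\F$. The second shows that $v\le g(x_0)+\psi$ for all $v\in\F$. Indeed, $v-g(x_0)-\psi$ is nonpositive in $\Omega^c$, and if it had a positive maximum $s$, then $g(x_0)+\psi+s$ would touch $v$ from above at a point of $\Omega$. Thus $|u-g(x_0)|\le\psi$ in $\R^d$. So $u$ is bounded and, since $\epsilon$ is arbitrary, $u$ is continuous at $x_0$ with $u(x_0)=g(x_0)$.

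If $x_1\notin\bar\Omega$, take a continuous $0\le\zeta\le1$ with $\zeta=0$ on $\bar\Omega$ and $\zeta(x_1)=1$. For $v\in\F$, the function $v+\zeta(g-v)$ lies above $v$ and equals $v$ in $\Omega$, so it also belongs to $\F$. Hence $u(x_1)=g(x_1)$, and $u=g$ in all of $\Omega^c$.

\emph{Step 2: $u$ is a supersolution.} Being a supremum of continuous functions, $u$ is lower semicontinuous. Suppose that $\varphi$ touches $u$ from below at $x_0\in\Omega$ and $\I\varphi(x_0)<0$. By Lemma \ref{lem:cont}, for small $\rho,\sigma\in(0,1)$ the function
\[
\tilde\varphi:=\varphi+\sigma\big(\rho^2/2-q(\cdot-x_0)\big)
\]
satisfies $\I\tilde\varphi<0$ in $B_\rho(x_0)\subset\Omega$. Outside this ball $\tilde\varphi<u$, by \eqref{eq:q}. By compactness, some $v\in\F$ satisfies $v>\tilde\varphi$ on $\bar\Omega\setminus B_\rho(x_0)$. A test function touching $\max\{v,\tilde\varphi\}$ from above at $x\in\Omega$ either touches $v$ at $x$, or touches $\tilde\varphi$ at $x$ with $x\in B_\rho(x_0)$. So $\max\{v,\tilde\varphi\}$ is a subsolution. It is at most $g$ in $\Omega^c$, and hence belongs to $\F$. This contradicts $\tilde\varphi(x_0)>u(x_0)$.

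\emph{Step 3: $u$ is continuous.} Fix $v_0\in\F$. Then $u$ is also the supremum of the uniformly bounded family $\{v\in\F:v\ge v_0\}$. By Step 2 and \eqref{eq:extremal}, Theorem \ref{thm:osc} applies to this family, with a constant $f$, around every point of $\Omega$. Hence $u\in C^\alpha(\Omega)$, and $u\in C(\R^d)$ by Step 1.

\emph{Step 4: $u$ is a subsolution.} Let $\varphi$ touch $u$ from above at $x_0\in\Omega$, and let $\sigma>0$. Choose $v_n\in\F$ with $v_n(x_0)\to u(x_0)$. The functions $\varphi+\sigma q(\cdot-x_0)-v_n$ lie above $\sigma q(\cdot-x_0)$, and their values at $x_0$ tend to $0$. So for large $n$ they attain minima $s_n\to0$ over $\R^d$ at points $x_n\to x_0$. Consequently
\[
\I\big(\varphi-s_n+\sigma q(\cdot-x_0)\big)(x_n)\le0 .
\]
Letting $n\to\infty$ and then $\sigma\to0$, we obtain $\I\varphi(x_0)\le0$ from Lemma \ref{lem:cont}.
\end{proof}

\begin{thebibliography}{99}

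\bibitem{BCI} G. Barles, E. Chasseigne and C. Imbert, H\"older continuity of solutions of second-order non-linear elliptic integro-differential equations, \emph{J. Eur. Math. Soc.} 13 (2011), 1--26.

\bibitem{Ca} X. Cabr\'e, Nondivergent elliptic equations on manifolds with nonnegative curvature, \emph{Comm. Pure Appl. Math.} 50 (1997), 623--665.

\bibitem{CC} L. Caffarelli and X. Cabr\'e, \emph{Fully Nonlinear Elliptic Equations}, Amer. Math. Soc., 1995.

\bibitem{CS} L. Caffarelli and L. Silvestre, Regularity theory for fully nonlinear integro-differential equations, \emph{Comm. Pure Appl. Math.} 62 (2009), 597--638.

\bibitem{CM} Z.-Q. Chen and X. Meng, Harnack inequalities and H\"older regularities for non-local operators with diffusive components, arXiv:2612.12972.

\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

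\bibitem{Fo} M. Foondun, Harmonic functions for a class of integro-differential operators, \emph{Potential Anal.} 31 (2009), 21--44.

\bibitem{HK} E. Heintze and H. Karcher, A general comparison theorem with applications to volume estimates for submanifolds, \emph{Ann. Sci. \'Ecole Norm. Sup.} 11 (1978), 451--470.

\bibitem{Is} H. Ishii, Perron's method for Hamilton--Jacobi equations, \emph{Duke Math. J.} 55 (1987), 369--384.

\bibitem{Ko} S. Koike, Perron's method for $L^p$-viscosity solutions, \emph{Saitama Math. J.} 23 (2005), 9--28.

\bibitem{KS} N. V. Krylov and M. V. Safonov, A property of the solutions of parabolic equations with measurable coefficients, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 44 (1980), 161--175.

\bibitem{Mo} C. Mooney, A proof of the Krylov--Safonov theorem without localization, arXiv:1811.04914.

\bibitem{Moser} J. Moser, On Harnack's theorem for elliptic differential equations, \emph{Comm. Pure Appl. Math.} 14 (1961), 577--591.

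\bibitem{Mou17} C. Mou, Perron's method for nonlocal fully nonlinear equations, \emph{Anal. PDE} 10 (2017), 1227--1254.

\bibitem{Mou} C. Mou, Existence of $C^\alpha$ solutions to integro-PDEs, arXiv:1801.01028.

\bibitem{MS} C. Mou and A. \'Swi\k{e}ch, Aleksandrov--Bakelman--Pucci maximum principles for a class of uniformly elliptic and parabolic integro-PDE, \emph{J. Differential Equations} 264 (2018), 2708--2736.

\bibitem{MZ} C. Mou and Y. P. Zhang, Regularity theory for second order integro-PDEs, arXiv:1809.05589.

\bibitem{NT} T. M. Nascimento and E. V. Teixeira, Sharp Hessian integrability for fully nonlinear elliptic supersolutions in low dimensions, arXiv:2609.06817.

\bibitem{Sa} O. Savin, Small perturbation solutions for elliptic equations, \emph{Comm. Partial Differential Equations} 32 (2007), 557--578.

\bibitem{Sen} A. Sen, A global proof of the weak Harnack inequality for parabolic equations in non-divergence form, arXiv:2606.05063.

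\bibitem{Tso} K. Tso, On an Aleksandrov--Bakel'man type maximum principle for second-order parabolic equations, \emph{Comm. Partial Differential Equations} 10 (1985), 543--553.

\bibitem{Vi} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

\bibitem{Wa} Y. Wang, Small perturbation solutions for parabolic equations, \emph{Indiana Univ. Math. J.} 62 (2013), 671--697.

\end{thebibliography}

\end{document}
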